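\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\cost}{cost}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}

\title[The Kakeya needle problem for sets of finite measure]{The Kakeya needle problem for sets of finite Hausdorff measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{28A75, 28A78}
\keywords{Kakeya needle problem, Besicovitch set, Nikodym set, Venetian blind, random walk}

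\begin{document}

\begin{abstract}
Every set of $\sigma$-finite $\cH^s$-measure in $\R^n$, $n\ge2$, $s>0$, can be moved continuously to any other position inside a set of zero $\cH^{s+1}$-measure, if a null subset may be deleted at each moment. No rectifiability is needed. For non-flat rectifiable sets, translations suffice in codimension at most two, and they need not suffice in any higher codimension.
\end{abstract}

\maketitle

\section{Introduction}

Chang and Cs\"ornyei \cite{CC} proved that a rectifiable set in the plane can be moved to any other position inside a set of zero area, provided that a subset of zero length is deleted at each moment. Their construction is guided by the tangents of the set. We show that the conclusion holds without tangents, in every dimension and codimension, integer or not. Here are two examples.

\begin{enumerate}
\item Let $E$ be the von Koch curve, placed in $\R^3$, and let $s=\log4/\log3$. Then \emph{$E$ can be moved to any position inside a set of zero $\cH^{s+1}$-measure, deleting an $\cH^s$-null set at each moment.}
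\item \emph{A rectifiable curve in $\R^n$ can be moved to any position inside a set of zero $\cH^2$-measure, deleting a set of zero length at each moment.} For a non-flat curve in $\R^3$, any translated position can be reached in this way by translations alone. For a certain non-flat $C^1$ curve in $\R^4$ this is false.
\end{enumerate}

Let $G$ be either the group $\Isom^+(\R^n)$ of rigid motions or the group of translations. A \emph{path} is a continuous map from a compact interval to $G$. Given $s>0$ and $E\subset\R^n$, we call a path $\gamma$ a \emph{null motion} of $E$ if there is a Borel set $A$ such that
\[
\cH^{s+1}(A)=0,\qquad \cH^s(\gamma(t)E\setminus A)=0\quad\text{for every }t.
\]
The paths $[0,1]\to G$ with given endpoints form a complete metric space under uniform convergence. The word \emph{residual} refers to this space.

\subsection{History}
The needle problem for a segment was solved by Besicovitch \cite{Bes}. Davies \cite{Dav} treated finite unions of parallel segments, and H\'era and Laczkovich \cite{HL} treated short circular arcs. Cs\"ornyei, H\'era and Laczkovich \cite{CHL} showed that a closed connected planar set which can be moved in arbitrarily small area lies on a line or a circle. Thus for general sets something has to be deleted.

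The theorem of \cite{CC} was extended to spheres by Chang, Dosidis and Kim \cite{CDK}, and to all $(n-1)$-rectifiable sets in $\R^n$ by Li, Wang and Wang \cite{LWW}. Joseph, Keleti, K\"ok\'enyesi, M\'ath\'e and Schmidt \cite{JKKMS} refined it for segments and circles. For related packing problems, in which the motion need not be continuous, see \cite{Saw,Wis,LM}.

The motions in \cite{CC,CDK,LWW,JKKMS} concern rectifiable sets of codimension one. They rest on the fact that a piece of a hypersurface covers little volume when it moves almost tangentially, and that a one-parameter family of directions contains a tangent direction for every piece. The second fact fails in higher codimension, and for a fractal the first has no meaning.

\subsection{Rotations}
Our main result is the following.

\begin{theorem}[Kakeya needle problem for rigid motions]\label{thm:main}
Let $n\ge2$ and $s>0$, and let $E\subset\R^n$ have $\sigma$-finite $\cH^s$-measure. Between any two elements of $\Isom^+(\R^n)$, the null motions of $E$ form a residual set of paths. In particular, every path can be uniformly approximated by null motions of $E$ with the same endpoints.
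\end{theorem}

The statement has content for $0<s\le n-1$. The existence of null motions in \cite{CC,LWW} is the case of rectifiable $E$ and $s=n-1$. Our proof does not use that case.

\subsection{Translations}
If rotations are forbidden, the codimension matters. We call a $k$-rectifiable set $E$ \emph{non-flat} if its tangent spaces satisfy
\[
\cH^k(\{x\in E:\,T_xE\subset H\})=0\quad\text{for every linear hyperplane }H.
\]
Some such assumption is needed. If $E$ has positive measure and lies in a hyperplane, then slicing by parallel hyperplanes shows that no null motion by translations leaves this hyperplane.

\begin{theorem}[Translations in codimension at most two]\label{thm:trans}
Let $k\ge1$, let $n-k\in\{1,2\}$, and let $E\subset\R^n$ be a non-flat $k$-rectifiable set. Between any two translations, the null motions of $E$ (with $s=k$) form a residual set of paths of translations.
\end{theorem}

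For $n=2$ this follows from \cite{CC}. The main point is codimension two, which is the last case in which the statement is true.

\begin{theorem}[Translations in higher codimension]\label{thm:neg}
Let $k\ge1$ and $n-k\ge3$. There are a compact non-flat $k$-dimensional $C^1$ graph $E\subset\R^n$ and a constant $c>0$ with the following property. If $\gamma$ is a path in $\R^n$ from the origin to $(1,0,\dots,0)$, and if a set $A$ satisfies
\[
\cH^k((\gamma(t)+E)\cap A)\ge\tfrac12\cH^k(E)\quad\text{for every }t,
\]
then $\cH^{k+1}(A)\ge c$.
\end{theorem}

The threshold is the one at which Brownian motion ceases to be recurrent. Rotations escape it because the axis of a planar rotation has codimension two in every $\R^n$.

\subsection{Besicovitch and Nikodym sets}
As in \cite{CC}, the continuity of the motion gives two packing results.

\begin{corollary}[Besicovitch sets]\label{cor:bes}
Let $s>0$ and let $E\subset\R^2$ have $\sigma$-finite $\cH^s$-measure. There is an $\cH^{s+1}$-null set which, for every angle, contains $\cH^s$-almost all of a translate of $E$ rotated by that angle.
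\end{corollary}

\begin{corollary}[Nikodym sets]\label{cor:nik}
Let $E\subset\R^n$, $n\ge2$, have $\sigma$-finite $\cH^{n-1}$-measure, and let $\Gamma$ be the graph of a continuous function over an $(n-1)$-dimensional ball. There is a Lebesgue null set $A$ such that for every $y\in\R^n$ some rigid motion $g$ satisfies $y\in g\Gamma$ and $\cH^{n-1}(gE\setminus A)=0$.
\end{corollary}

\subsection{The sharpness of our results}
In Theorem~\ref{thm:main} we cannot allow $s=0$, since a moving point covers positive length. We cannot dispense with deletion, by \cite{CHL}. On the other hand, we prove only that the deleted sets are null. For hypersurfaces, \cite{CC,LWW} also describe them in terms of normal lines. We do not know how small they can be made for a general set, and we do not determine the least possible Hausdorff dimension of the covered set.

\section{Main ideas of the proofs}

\subsection{The first key idea}
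Two tools come from \cite{CC}. A motion with velocity $v+w$ can be replaced by a fine zigzag with velocities $v$ and $w$. Also, once a part of $E$ covers a small set along a path, it does so along all nearby paths. We do not keep track of the resulting paths. We record only the least cost $U(v,F)$, per unit time, of moving a set $F\subset E$ with velocity $v$. The first tool says that $U(\cdot,F)$ is a seminorm. The second says that points which move slowly under $v$ can be removed from $F$ at little cost.

\subsection{The second key idea}
A point close to the center of a rotation moves slowly, whatever the geometry of the set around it. Since $U$ is convex in $v$, we may let the center perform a random walk, and remove all points that it approaches within distance $\delta$. A planar random walk removes mass of order $1/\log(1/\delta)$ in bounded time.

\subsection{Combining the key ideas}
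Let $m(t)$ be the largest cost for a set of measure at most $t$. We will obtain
\[
m(t)\le Q\,m\Bigl(t-\frac{c}{\log(1/\delta)}\Bigr)+\delta
\]
with $Q$ and $c$ independent of $\delta$. This is a discrete form of $m'\lesssim m\log(1/m)$. As in Osgood's uniqueness theorem, it forces $m$ to vanish identically once it vanishes near $0$. The Baire category theorem then gives null motions. Its use for Kakeya problems goes back to K\"orner \cite{Kor}.

Theorem~\ref{thm:neg} is the transient counterpart. Every continuum carries a measure for which, at a typical point, only about $\delta^{-2}$ directions are seen at resolution $\delta$ before the density drops. We construct a curve of which each direction serves only a fraction $\delta^{5/2}$.

\section{Preliminaries}\label{sec:prelim}

We write $\cH^s_\infty$ for Hausdorff content, $B(x,r)$ for the closed ball, and $a\lesssim b$ for $a\le Cb$. The Lie algebra $\fg$ of $G$ consists of vector fields $v(x)=Mx+b$, with $M$ skew-symmetric; for translations $M=0$. We give $\fg$ a Euclidean norm and $G$ the corresponding left-invariant metric.

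A \emph{segment} is a path $g\exp(tv)$, $0\le t\le h$. We denote it by $\gamma_{v,h}$ when $g$ is the identity. Let $D(\gamma,\gamma')$ be the infimum of the uniform distances between increasing reparametrizations of $\gamma$ and $\gamma'$, and let $\gamma F=\bigcup_t\gamma(t)F$.

In this section we fix $\eps>0$ and a bounded Borel set $E$ for which $\mu=\cH^s|_E$ is finite. All subsets of $E$ are assumed to be Borel.

\subsection{The set covered along a segment}

\begin{lemma}\label{lem:segment}
For compact $F\subset E$,
\[
\cH^{s+1}_\infty(\gamma_{v,h}F)\lesssim h\,\mu(F)\sup_{x\in F}|v(x)|.
\]
If $E$ lies in an $s$-dimensional $C^1$ submanifold with tangent spaces $T_x$, and $v$ is a constant field, then $|v(x)|$ can be replaced by $\dist(v,T_x)$.
\end{lemma}

\begin{proof}
Let $w$ be the supremum. Each point of $F$ moves with constant speed at most $w$. A subset of $F$ of diameter at most $d$ therefore stays inside $1+hw/d$ balls of radius $2d$, and contributes $\lesssim d^{s+1}+hwd^s$. Sum this over fine, almost optimal covers of $F$. The second statement is the area formula for $(t,x)\mapsto x+tv$, whose Jacobian is $\dist(v,T_x)$.
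\end{proof}

\subsection{The cost of a path}
For $F\subset E$ and $\eta>0$, let $\cost_\eta(\gamma,F)$ be the infimum of $\cH^{s+1}_\infty(O)$ over the open sets $O$ with the following property: some path $\gamma'$ with the same endpoints as $\gamma$ satisfies $D(\gamma,\gamma')<\eta$ and
\[
\mu(\{x\in F:\,\gamma'(t)x\notin O\})\le\eps+\eta\quad\text{for every }t.
\]
This quantity increases as $\eta\to0$, and we call its limit $\cost(\gamma,F)$.

The cost is monotone in $F$ and vanishes if $\mu(F)\le\eps$. It is unchanged if $\gamma$ is reparametrized, reversed, or multiplied on the left by an element of $G$. It is subadditive under concatenation. The next statement is a version of \cite[Lemma 2.1]{CC}.

\begin{lemma}[Small neighborhood lemma]\label{lem:nbhd}
If $F'\subset F$, then
\[
\cost(\gamma,F)\le\cost(\gamma,F\setminus F')+\sup\{\cH^{s+1}_\infty(\gamma F''):\,F''\subset F'\text{ compact}\}.
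\]
\end{lemma}

\begin{proof}
Given $\eta$, choose a compact $F''\subset F'$ with $\mu(F'\setminus F'')<\eta/2$, and an open $O'\supset\gamma F''$ with $\cH^{s+1}_\infty(O')\le\cH^{s+1}_\infty(\gamma F'')+\eta$. If $\eta'\le\eta/2$ is small enough, then $D(\gamma,\gamma')<\eta'$ implies $\gamma'F''\subset O'$. So if $O$ competes for $\cost_{\eta'}(\gamma,F\setminus F')$, then $O\cup O'$ competes for $\cost_\eta(\gamma,F)$. Let $\eta\to0$.
\end{proof}

\begin{lemma}\label{lem:lsc}
If $D(\gamma_j,\gamma)\to0$, then $\cost(\gamma,F)\le\liminf\cost(\gamma_j,F)$.
\end{lemma}

\begin{proof}
Add short segments to $\gamma_j$ so that it has the same endpoints as $\gamma$. By the two previous lemmas with $F'=F$, the cost of these segments tends to $0$. For fixed $\eta$ and large $j$, the definition now gives $\cost_\eta(\gamma,F)\le\cost_{\eta/2}(\gamma_j,F)$.
\end{proof}

\subsection{Zigzags}
For $v\in\fg$ put
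\[
U(v,F)=\sup_{h>0}\frac{\cost(\gamma_{v,h},F)}{h}.
\]
By Lemmas~\ref{lem:segment} and~\ref{lem:nbhd}, this is finite, and for $F'\subset F$,
\begin{equation}\label{eq:remove}
U(v,F)\le U(v,F\setminus F')+C\mu(F')\sup_{x\in F'}|v(x)|.
\end{equation}
In the second situation of Lemma~\ref{lem:segment}, $|v(x)|$ can again be replaced by $\dist(v,T_x)$.

\begin{lemma}\label{lem:seminorm}
$U(\cdot,F)$ is a seminorm, and its kernel is a Lie subalgebra.
\end{lemma}

\begin{proof}
Reparametrization and reversal give $U(av,F)=|a|U(v,F)$. Consider the zigzag made of $N$ repetitions of $\gamma_{v,h/N}$ followed by $\gamma_{w,h/N}$, each segment being multiplied on the left so that it starts where the last one ended. It costs at most $hU(v,F)+hU(w,F)$. By the Lie product formula it tends to $\gamma_{v+w,h}$, so Lemma~\ref{lem:lsc} gives the triangle inequality.

Now suppose $U(v,F)=U(w,F)=0$. Repeat $N$ times the four segments with velocities $v,w,-v,-w$ and duration $\sqrt{h/N}$. This path costs nothing, and by the commutator formula it tends to $\gamma_{[v,w],h}$.
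\end{proof}

\section{Random Venetian blinds}

Both positive theorems will follow from one statement about seminorms. In it, $K_x$ stands for the space of velocities that move $x$ for free.

\begin{proposition}\label{prop:key}
Let $\mu$ be a finite Borel measure on $E$, and let $V$ be a finite-dimensional Euclidean space. Let $K_x$, $x\in E$, be a Borel family of linear subspaces of $V$, all of codimension $1$ or all of codimension $2$. Assume that
\begin{equation}\label{eq:nonflat}
\mu(\{x:\,K_x\subset H\})=0\quad\text{for every linear hyperplane }H\subset V.
\end{equation}
Let $\eps,C_0>0$. For each Borel $F\subset E$ let $U(\cdot,F)$ be a seminorm on $V$, such that for all $F'\subset F$:
\begin{itemize}
\item[(U1)] $U(v,F')\le U(v,F)$;
\item[(U2)] $U(v,F)=0$ if $\mu(F)\le\eps$;
\item[(U3)] $U(v,F)\le U(v,F\setminus F')+C_0\mu(F')\sup_{x\in F'}\dist(v,K_x)$.
\end{itemize}
Then $U(v,E)=0$ for all $v\in V$.
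\end{proposition}

We normalize so that $\mu(E)=C_0=1$, and put
\[
m(t)=\sup\{U(v,F):\,|v|\le1,\ \mu(F)\le t\},
\]
with $m(t)=0$ for $t<0$. Then $m$ is non-decreasing, $m\le1$, and $m(\eps)=0$. By (U1) and (U3), $U$ is continuous in $v$ and in $F$, for the distance $\mu(F\triangle F')$. So the random variables below are measurable. Constants in this section are absolute unless stated otherwise.

\subsection{A planar random walk}
The following is the usual second moment argument for hitting probabilities; compare \cite{MP}. Let $0<\delta<1/4$, $L=\log(1/\delta)$ and $N=2\lceil\delta^{-2}\rceil$. Let $S_0=0,S_1,\dots,S_N$ be the random walk in $\R^2$ with independent centered Gaussian steps of covariance $\delta^2I$. Note that $\E|S_N|\lesssim1$. Put $W=\bigcup_{j=1}^NB(S_j,\delta)$.

\begin{lemma}\label{lem:walk}
Let $\omega$ be a probability measure on $B(0,1)\subset\R^2$, and let
\[
\mathcal E=\iint\log\frac4{\max(|y-z|,\delta)}\,d\omega(y)\,d\omega(z).
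\]
Then $\P(\omega(W)\ge c/L)\ge c/\mathcal E$ for an absolute $c>0$.
\end{lemma}

\begin{proof}
Let $Z_y$ count the $j\in(N/2,N]$ with $|S_j-y|\le\delta$. For $|y|\le1$ each of these events has probability comparable to $\delta^2$, so $\E Z_y\gtrsim1$. Put $d=\max(|y-z|,\delta)$. The Gaussian density of covariance $tI$ at $w$ is $\lesssim\min(1/t,|w|^{-2})$. Hence, for $N/2<i<j\le N$,
\[
\P(|S_i-y|\le\delta,\ |S_j-z|\le\delta)\lesssim\delta^2\min\Bigl(\frac1{j-i},\frac{\delta^2}{d^2}\Bigr).
\]
Summing, and including the terms $i=j$, we get $\E Z_yZ_z\lesssim\log(4/d)$.

Let $Z=\int Z_y\,d\omega$ and $Y=\int Z_y^2\,d\omega$. Then $\E Z\ge c_0$, $\E Z^2\lesssim\mathcal E$ and $\E Y\lesssim L$. Also $Z^2\le\omega(W)Y$. If $c$ is small, it follows that
\[
\E[Z;\,\omega(W)<c/L]\le(c\,\E Y/L)^{1/2}\le c_0/2.
\]
So $\E[Z;\,\omega(W)\ge c/L]\ge c_0/2$, and Cauchy--Schwarz finishes the proof.
\end{proof}

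\subsection{Choosing the initial velocity}
There is an $\eta\in(0,1)$ such that, for every unit vector $\xi\in V$, the set of $x$ for which the projection of $\xi$ to $K_x$ has length at most $\eta$ has measure less than $\eps/2$. Otherwise there would be a convergent sequence $\xi_j\to\xi$ violating this with $\eta=1/j$. The upper limit of the corresponding sets would contradict \eqref{eq:nonflat} for $H=\xi^\perp$.

Let $\rho_0\in(0,1/2)$, to be chosen later. Partition the Grassmannian into $N_0$ Borel cells, so small that the following holds. If $K,K'$ lie in the same cell and $u\in K$ is a unit vector, then there is a unique $\zeta\in K^\perp$ with $u+\zeta\in K'$, and $|\zeta|\le\rho_0$. Put $b_0=\eps/(2N_0)$.

Let $\mu(F)>\eps$. We call $x_0\in F$ \emph{heavy} if the set
\[
F_0=\{x\in F:\,K_x\text{ lies in the same cell as }K_{x_0}\}
\]
has measure at least $b_0$. The points that are not heavy have measure at most $\eps/2$. So for every unit vector $\xi$ there are a heavy $x_0$ and a unit vector $u\in K_{x_0}$ with $u\cdot\xi>\eta$. The closed convex hull of all such $u$ therefore contains $B(0,\eta)$, and
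\begin{equation}\label{eq:span}
\sup_{|v|\le1}U(v,F)\le\eta^{-1}\sup\{U(u,F):\,u\in K_{x_0},\ |u|=1,\ x_0\text{ heavy}\}.
\end{equation}

\subsection{Main construction}

\begin{lemma}\label{lem:round}
Let $\eps<\mu(F)\le t$, let $x_0\in F$ be heavy, and let $u\in K_{x_0}$ be a unit vector. If $\delta<1/4$ and $L^{-3}\le\rho_0$, then
\[
U(u,F)\le2m(t-cb_0/L)+C\rho_0^{1/3}(m(t)+\delta).
\]
\end{lemma}

\begin{proof}
Write $m=m(t)$. Identify $K_{x_0}^\perp$ isometrically with $\R^2$ or with a line through the origin in $\R^2$, and let $P$ be the orthogonal projection of $\R^2$ onto it. For $x\in F_0$ let $\zeta(x)\in K_{x_0}^\perp$ be given by $u+\zeta(x)\in K_x$. For $w\in\R^2$ and $F'\subset F$ put
\[
\Phi(w,F')=U(u+Pw,F').
\]
This function is convex and $m$-Lipschitz in $w$. Moreover,
\begin{equation}\label{eq:zeta}
\dist(u+Pw,K_x)\le|w-\zeta(x)|\qquad(x\in F_0).
\end{equation}

Let $\omega$ be the image of $\mu|_{F_0}$ under $\zeta$. It may be very singular, so we first pass to a suitable disc. Choose $a\in\R^2$ and $\rho\in[L^{-3},\rho_0]$ so that $\omega(B(a,\rho))\rho^{-1/3}$ is at least half of its supremum over all such pairs. Put
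\[
F^*=\{x\in F_0:\,\zeta(x)\in B(a,\rho)\},\qquad b=\mu(F^*).
\]
Comparison with $B(0,\rho_0)$ gives
\begin{equation}\label{eq:b}
b\ge b_0\rho^{1/3}/2\ge b_0/(2L),
\end{equation}
and in particular $|a|\le2\rho_0$. Comparison with smaller discs gives
\begin{equation}\label{eq:frost}
\omega(B(y,r\rho))\le2b\,(r^{1/3}+L^{-1}\rho^{-1/3})\qquad(y\in\R^2,\ r\le1).
\end{equation}

We claim that if $F'\subset F$ and $\mu(F'\cap F^*)\ge b/2$, then there is an $F''\subset F'$ with
\begin{equation}\label{eq:claim}
\mu(F'\setminus F'')\gtrsim b/L,\qquad\Phi(a,F')\le\Phi(a,F'')+C\rho^{2/3}(m+\delta).
\end{equation}
Let $\omega'$ be the normalized image of $\mu|_{F'\cap F^*}$ under $(\zeta-a)/\rho$. Summing \eqref{eq:frost} over the dyadic $r\in[\delta,1]$, we see that $\omega'$ has energy $\mathcal E\lesssim\rho^{-1/3}$.

Put $w_j=a+\rho S_j$ and $F'_0=F'$. Obtain $F'_j$ from $F'_{j-1}$ by removing the points $x\in F^*$ with $|\zeta(x)-w_j|\le\rho\delta$. Jensen's inequality, followed by (U3) and \eqref{eq:zeta}, gives
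\[
\E\,\Phi(w_{j-1},F'_{j-1})\le\E\,\Phi(w_j,F'_{j-1})\le\E\,\Phi(w_j,F'_j)+\rho\delta\,\E\,\mu(F'_{j-1}\setminus F'_j).
\]
We sum over $j$, and use $|\Phi(w_N,F'_N)-\Phi(a,F'_N)|\le m\rho|S_N|$. The result is
\[
\E\,[\Phi(a,F')-\Phi(a,F'_N)]\lesssim\rho(m+\delta).
\]
The random variable on the left is non-negative by (U1). By Lemma~\ref{lem:walk}, the event $\mu(F'\setminus F'_N)\ge cb/(2L)$ has probability $\gtrsim\rho^{1/3}$. Some outcome in this event therefore satisfies \eqref{eq:claim} with $F''=F'_N$.

Starting from $F$, apply the claim $\lceil\rho^{-1/3}\rceil$ times, stopping earlier if less than half of $F^*$ is left. By \eqref{eq:b}, the measure removed is
\[
\gtrsim\min(b,\ \rho^{-1/3}b/L)\gtrsim b_0/L.
\]
The errors add up to $\lesssim\rho^{1/3}(m+\delta)$. Since $|u+Pa|\le2$, we obtain
\[
\Phi(a,F)\le2m(t-cb_0/L)+C\rho^{1/3}(m+\delta).
\]
Finally, $U(u,F)=\Phi(0,F)\le\Phi(a,F)+2\rho_0m$.
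\end{proof}

\subsection{Iteration}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Fix $\rho_0$ so that $C\rho_0^{1/3}\le\eta/2$, where $C$ is the constant of Lemma~\ref{lem:round}. This fixes $c_1=cb_0$. Put $Q=4/\eta$. By \eqref{eq:span} and Lemma~\ref{lem:round}, for all $t$ and all small $\delta$,
\[
m(t)\le Q\,m(t-c_1/L)+\delta.
\]
Applying this $l=\lfloor L/(2\log Q)\rfloor$ times, we get
\[
m(t)\le\delta^{-1/2}m(t-lc_1/L)+l\delta^{1/2}.
\]
As $\delta\to0$, the last term tends to $0$, and $lc_1/L$ tends to $\tau=c_1/(2\log Q)$. Hence $m(t_0)=0$ implies $m(t_0+\tau/2)=0$. Since $m(\eps)=0$, we reach $m(1)=0$ in finitely many steps.
\end{proof}

\section{Kakeya needle problem for rotations and translations}

\subsection{Passing to the limit}
We call a bounded Borel set $E$ of finite $\cH^s$-measure \emph{movable} if the seminorm $U(\cdot,E)$ of Section~\ref{sec:prelim} vanishes on $\fg$ for every $\eps>0$.

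\begin{lemma}\label{lem:baire}
If $\cH^s$-almost all of $E$ is covered by movable sets $E_1,E_2,\dots$, then the null motions of $E$ are residual among the paths in $G$ with any given endpoints.
\end{lemma}

\begin{proof}
Let $\mathcal U_{i,j}$ be the set of those paths $\gamma$ for which there is an open $O$ with $\cH^{s+1}_\infty(O)<2^{-i}$ and
\[
\cH^s(\{x\in E_j:\,\gamma(t)x\notin O\})<2^{-i}\quad\text{for every }t.
\]
For open $O$, the function $g\mapsto\cH^s(\{x\in E_j:\,gx\notin O\})$ is upper semicontinuous by Fatou's lemma. So $\mathcal U_{i,j}$ is open.

Take $\eps=2^{-i-1}$. Every concatenation of segments has zero cost for $E_j$. By Lemma~\ref{lem:lsc}, so does every path. This shows that $\mathcal U_{i,j}$ is dense.

Let $\gamma$ belong to all $\mathcal U_{i,j}$, with open sets $O_{i,j}$, and put
\[
A=\bigcup_j\limsup_{i\to\infty}O_{i,j}.
\]
Then $A$ has zero content, so $\cH^{s+1}(A)=0$. For every $t$ and $j$, the Borel--Cantelli lemma shows that almost every $x\in E_j$ satisfies $\gamma(t)x\in O_{i,j}$ for all large $i$.
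\end{proof}

\subsection{Rotations}
Let $\Pi\subset\R^n$ be a two-dimensional linear subspace. Let $\pi$ be the orthogonal projection onto $\Pi$, and let $J$ be a rotation of $\Pi$ by a right angle. For $z\in\Pi$, the field
\[
u_z(x)=J(\pi x-z)
\]
generates the rotations about the axis $\pi^{-1}(z)$. These fields span a three-dimensional subalgebra $\fg_\Pi$, which contains the constant fields parallel to $\Pi$. These subalgebras are also the building blocks in \cite{LWW}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The set $E$ is covered by countably many bounded Borel sets of finite measure. By Lemma~\ref{lem:baire}, it is enough to partition each of these into countably many movable sets. So assume that $E$ is such a set, and let $\mu=\cH^s|_E$.

Since $s>0$, the measure $\mu$ has no atoms. Two distinct points have distinct projections on almost every $\Pi$. By Fubini's theorem, $\pi_*\mu$ has no atoms for almost every $\Pi$. The algebras $\fg_\Pi$ of the coordinate planes span $\fg$, and so do those of nearby planes. We can thus fix finitely many planes whose algebras span $\fg$ and on which $\mu$ projects without atoms.

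In each of these planes, at most countably many lines have positive $\pi_*\mu$-measure. So $E$ can be partitioned into countably many Borel pieces, each of which has one of the following two properties for each of our planes. Either the piece projects into a line $\Lambda\subset\Pi$, or its projected measure vanishes on all lines, and then we put $\Lambda=\Pi$. In both cases the projected measure vanishes on every proper affine subspace of $\Lambda$.

Fix a piece $E'$, one of the planes, and $\eps>0$. Put
\[
V=\operatorname{span}\{u_z:\,z\in\Lambda\},\qquad K_x=\R u_{\pi x}\quad(x\in E').
\]
The map $z\mapsto u_z$ is an affine bijection of $\Lambda$ onto an affine hyperplane of $V$ that misses the origin. Hence $K_x$ has codimension $\dim\Lambda\in\{1,2\}$. For a linear hyperplane $H\subset V$, the set $\{z\in\Lambda:\,u_z\in H\}$ is empty or a proper affine subspace of $\Lambda$, so \eqref{eq:nonflat} holds.

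Since $u_{\pi x}(x)=0$ and $E'$ is bounded, we have $|v(x)|\le C\dist(v,K_x)$ for $v\in V$ and $x\in E'$. So \eqref{eq:remove} gives (U3). By Proposition~\ref{prop:key}, $U(\cdot,E')$ vanishes on $V$.

If $\Lambda=\Pi$, then $V=\fg_\Pi$. If $\Lambda$ is a line, take distinct $z,z'\in\Lambda$. Then $V$ contains $u_z$ and the constant field $b=u_z-u_{z'}$. By Lemma~\ref{lem:seminorm}, $U(\cdot,E')$ also vanishes at their bracket $\pm Jb$, and these three fields span $\fg_\Pi$. Thus $U(\cdot,E')$ vanishes on every chosen $\fg_\Pi$, and hence on $\fg$.
\end{proof}

\subsection{Translations}

\begin{proof}[Proof of Theorem~\ref{thm:trans}]
Up to a null set, $E$ is a countable union of bounded Borel sets of finite measure, each contained in a $k$-dimensional $C^1$ submanifold. For each of them take $V=\fg=\R^n$ and $K_x=T_xE$. Non-flatness is \eqref{eq:nonflat}, and the tangential form of \eqref{eq:remove} is (U3). By Proposition~\ref{prop:key} each of these sets is movable, and Lemma~\ref{lem:baire} applies.
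\end{proof}

\section{Besicovitch and Nikodym sets}

\begin{proof}[Proof of Corollary~\ref{cor:bes}]
Take a null motion close to the full turn about the origin, with the same endpoints. Its angle of rotation changes continuously from $0$ to $2\pi$, and so takes every value.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nik}]
We may assume that $\Gamma$ is a graph in the direction $e_n$ over a ball centered at the origin, and that $0\in\Gamma$. Take a null motion $\gamma$ of $E$ close to the path of translations by $2te_n$, $0\le t\le1$. If $y$ is close to $e_n$, then $\gamma(t)^{-1}y$ stays over the ball, starts above $\Gamma$ and ends below it. So $\gamma\Gamma$ contains a neighborhood of $e_n$. Let $A$ be the union of all rational translates of the null set associated with $\gamma$.
\end{proof}

\section{Translations in higher codimension}

In this section we prove Theorem~\ref{thm:neg}. Almost all the work concerns a curve in $\R^4$.

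\subsection{The curve}
Assouad \cite[Section 4]{Ass} proved that an interval with the metric $|x-y|^\alpha$, $0<\alpha<1$, has a bi-Lipschitz embedding into $\R^d$ whenever $\alpha>1/d$. So there is a map $g:[-1,2]\to\R^3$ with
\begin{equation}\label{eq:snow}
|x-y|^{2/5}\lesssim|g(x)-g(y)|\lesssim|x-y|^{2/5}.
\end{equation}
We fix it, and from now on allow constants to depend on $g$, $k$ and $n$. Put $f(x)=\int_0^xg$, $e(x)=(x,f(x))$ and $\Sigma=e([0,1])$. For $v\in\R^4$ let
\[
N(v,r)=\{x\in[0,1]:\,\dist(e(x)+v,\Sigma)\le r\}.
\]
All angles below are angles between lines.

\begin{lemma}\label{lem:chord}
There is a $c_0\in(0,1)$ with the following property. Let $\rho/2<|v|\le\rho\le1/2$. There is a set $Z(v)\subset\R$ of at most $C$ points such that, for all $r\le c_0\rho$ and $x\in N(v,r)$:
\begin{itemize}
\item[(i)] the angle between $v$ and $e'(x)$ is $\lesssim r/\rho+\rho^{2/5}$;
\item[(ii)] $\dist(x,Z(v))\lesssim(r/\rho)^{5/2}+r\rho^{-2/5}$.
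\end{itemize}
\end{lemma}

\begin{proof}
Write $v=(a,b)\in\R\times\R^3$ and $\phi(x)=f(x+a)-f(x)-b$. If $x\in N(v,r)$, then $|e(x)+v-e(y)|\le r$ for some $y$, and so $|y-x-a|\le r$. As $f$ is Lipschitz, we get $|\phi(x)|\lesssim r$, and also $|a|\gtrsim\rho$ if $c_0$ is small. Since $\phi(x)=ag(x)-b+O(\rho^{7/5})$,
\[
|g(x)-b/a|\lesssim r/\rho+\rho^{2/5}.
\]
This proves (i). Let $z_0$ minimize $|g-b/a|$ on $[0,1]$. By \eqref{eq:snow},
\[
|x-z_0|\lesssim(r/\rho)^{5/2}+\rho.
\]
If we put $z_0$ in $Z(v)$, this gives (ii) for $r\ge\rho^{7/5}$.

For $r<\rho^{7/5}$ we have $|x-z_0|\le C\rho$. Divide $[0,1]\cap B(z_0,C\rho)$ into boundedly many closed intervals of length at most $c_1\rho$. The derivative $\phi'(x)=g(x+a)-g(x)$ has size $\gtrsim\rho^{2/5}$, and its oscillation on each interval is $\lesssim(c_1\rho)^{2/5}$. If $c_1$ is small, then $|\phi(x)-\phi(x')|\gtrsim\rho^{2/5}|x-x'|$ on each interval. Add to $Z(v)$ a minimizer of $|\phi|$ from each interval. Then $x$ is within $Cr\rho^{-2/5}$ of one of them.
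\end{proof}

\subsection{Counting the directions of a curve}
We use the traveling salesman theorem of Jones \cite{Jon} and Okikiolu \cite{Oki}. If $\Gamma\subset\R^d$ is compact and connected, then
\[
\sum_{Q\text{ dyadic}}\beta(Q)^2\ell(Q)\le C_d\,\cH^1(\Gamma),
\]
where $\ell(Q)$ is the side length of $Q$, and $\beta(Q)\ell(Q)$ is the least radius of a tube around a line that contains $\Gamma\cap3Q$.

\begin{lemma}\label{lem:flat}
Let $\gamma:[0,T]\to\R^4$ be $1$-Lipschitz with image $\Gamma$. Assume that $T\le A$ is an integer and that $|\gamma^{-1}(B(y,r))|\le Ar$ for all $y,r$. Let $\delta\in(0,1)$. There is a function $N(t)$ with $\int_0^TN\le C_A\delta^{-2}$ such that for almost every $t$ there are at most $N(t)$ lines through $\gamma(t)$ with the following property. For all but $N(t)$ of the radii $\rho=2^{-j}$, $j\ge0$, the set $\Gamma\cap B(\gamma(t),\rho)$ lies within $\delta\rho$ of one of these lines.
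\end{lemma}

\begin{proof}
Let $\delta'=c\delta/A$ with $c$ small. Let $Q_j(t)$ be the dyadic cube of side $2^{-j}$ containing $\gamma(t)$. Since $|\gamma^{-1}(Q)|\lesssim A\ell(Q)$, the traveling salesman theorem shows that the number of $j$ with $\beta(Q_j(t))>\delta'$ has integral at most $C_A\delta^{-2}$.

Let $V_j(t)$ be the mean of $\gamma'$ over the dyadic interval of length $2^{-j}$ containing $t$. This is a martingale bounded by $1$. Define stopping times by $\tau_0=0$ and
\[
\tau_{i+1}=\min\{j>\tau_i:\,|V_j-V_{\tau_i}|>\delta'\}.
\]
By orthogonality, the number of finite $\tau_i$ has integral at most $T+T\delta'^{-2}$. Every $V_j(t)$ lies within $\delta'$ of one of the vectors $V_{\tau_i}(t)$. We take the lines through $\gamma(t)$ in the directions of those of these vectors that are non-zero.

Next fix $l$ with $2^{1-l}\le1/(2A)$. For a dyadic interval $I$ of length $2^{-j}$,
\[
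|I|/A\le\diam\gamma(I)\le\int_I|V_{j+l}|+2^{1-l}|I|.
\]
So if $|V_j|<1/(4A)$ on $I$, then the mean of $|V_{j+l}-V_j|^2$ over $I$ is at least $(4A)^{-2}$. Since $\sum_j\|V_{j+l}-V_j\|_2^2\le lT$, the number of $j$ with $|V_j(t)|<1/(4A)$ has integral at most $C_A$.

For all remaining $j$, the set $\Gamma\cap B(\gamma(t),2^{-j})$ lies in a tube of radius $\delta'2^{-j}$. This set contains $\gamma(t)$ and the endpoints of the chord $2^{-j}V_j(t)$. So the axis of the tube makes an angle $\lesssim A\delta'$ with $V_j(t)$, and hence with one of our lines.
\end{proof}

\subsection{One generation of balls}
Jones' idea that a continuum carries a measure whose density decreases wherever it is not flat is developed in \cite{BJ,GJM}. We need a version that also counts directions, and we prove it directly.

\begin{lemma}\label{lem:generation}
Let $K\subset\R^4$ be a continuum in a ball of radius $R$, with $\diam K\ge R$, and let $r_0>0$. There are finitely many balls $B_i=B(z_i,r_i)$ with $z_i\in K$, and weights $m_i\ge0$ with sum $1$, such that:
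\begin{itemize}
\item[(a)] $r_i\le R/100$, and the balls $10B_i$ are pairwise disjoint;
\item[(b)] $m_i\le r_i/(2R)$ whenever $r_i>r_0$;
\item[(c)] $\sum\{m_i:\,B_i\subset B(y,r)\}\lesssim r/R$ for all $y,r$;
\item[(d)] for every $\delta\in(0,1)$ there are numbers $N_i$ with $\sum m_iN_i\lesssim\delta^{-2}$, and for each $i$ at most $N_i$ lines through the origin, with the following property. For all but $N_i$ of the radii $\rho=4R,2R,R,\dots$, whenever $p\in2B_i$, $p'\in2B_l$, $l\ne i$ and $|p-p'|\le\rho$, the vector $p-p'$ lies within $C\delta\rho$ of one of these lines.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $R=1$. Let $M$ be a large absolute constant. Until we fix it, no implied constant depends on $M$. Let $\ell_1$ be the largest power of $2$ not exceeding $\min(2^{-7},r_0/4)$.

\medskip
\emph{A cover by cubes.}
We consider finite families $\cS$ of disjoint half-open dyadic cubes which meet $K$ and cover it. For a dyadic cube $Q$, put
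\[
\lambda(Q)=\sum\{\ell(S):\,S\in\cS,\ S\subset Q\},
\]
and call $Q$ \emph{full} if $\lambda(Q)>M\ell(Q)$. We maintain the two conditions
\begin{align}
\ell(S)&\le2\ell(S')+\dist(S,S')/100&&(S,S'\in\cS),\label{eq:bal}\\
\lambda(Q)&\le2M\ell(Q)&&(Q\text{ dyadic}).\label{eq:carl}
\end{align}
If $M$ is large, both hold for the cubes of side $2^{-7}$ that meet $K$. Starting from this family, we replace a cube $S$ by those of its children that meet $K$ whenever all of the following hold:
\begin{itemize}
\item $\ell(S)>\ell_1$;
\item $S$ lies in no full cube;
\item no $S'\in\cS$ has $\ell(S')>\ell(S)+\dist(S,S')/100$.
\end{itemize}
The third rule preserves \eqref{eq:bal}. The second preserves \eqref{eq:carl}, because $\lambda(Q)$ grows by at most $7\ell(S)$ for $Q\supset S$. By the first, the process ends. Let $\cS$ be the final family. By \eqref{eq:carl}, $\sum\ell(S)\lesssim M$.

Let $S\in\cS$ have $\ell(S)>\ell_1$. Either $S$ lies in a full cube, or there is an $S'\in\cS$ with $\ell(S')\ge2\ell(S)$ and $\dist(S,S')\le100\ell(S')$. Repeating this with $S'$, we eventually reach a cube lying in a full cube $Q$. The side lengths grow geometrically, so $S\subset CQ$.

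Let $\cQ$ consist of the maximal cubes among the full cubes and the members of $\cS$ of side $\ell_1$. We have shown that the cubes $CQ$, $Q\in\cQ$, cover $K$.

\medskip
\emph{The weights.}
Some projection of $K$ to a line contains a unit interval. Lifting Lebesgue measure by a Borel section, we get a probability measure $\nu_0$ on $K$ with $\nu_0(B(y,r))\le2r$. Assign each point of $K$, in a Borel way, to a cube $Q\in\cQ$ for which $CQ$ contains it. The mass $m_Q$ assigned to $Q$ is $\lesssim\ell(Q)$. Put $w(S)=m_Q\ell(S)/\lambda(Q)$ if $S\subset Q\in\cQ$, and $w(S)=0$ for the other $S\in\cS$. Then
\begin{equation}\label{eq:w}
w(S)\lesssim\ell(S)/M\quad\text{if }\ell(S)>\ell_1,\qquad
\sum_{S\subset Q'}w(S)\lesssim\ell(Q')
\end{equation}
for every dyadic $Q'$. To see the second bound, use \eqref{eq:carl} if $Q'$ lies in a full member of $\cQ$. If it lies in a member of side $\ell_1$, the bound is trivial. Otherwise the sum is at most $\nu_0(CQ')$.

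Choose $z_S\in S\cap K$ for each $S$. Let $\{B_i\}$ be a maximal subfamily of the balls $B(z_S,\ell(S))$ for which the $10B_i$ are disjoint. Attach each $S$ to an $i$ with $|z_S-z_i|\le10(\ell(S)+r_i)$. By \eqref{eq:bal}, $\ell(S)/3\le r_i\le3\ell(S)$, so boundedly many cubes are attached to each $i$. Let $m_i$ be the sum of their weights.

Now (a) is clear, and (c) follows from \eqref{eq:w}. If $r_i>r_0$, then no attached cube has side $\ell_1$, so $m_i\lesssim r_i/M$. We fix $M$ so large that (b) follows.

\medskip
\emph{The directions.}
Join $z_S$ to $z_{S'}$ by a segment whenever the closures of $S$ and $S'$ meet. Add two perpendicular diameters of each $B_i$, which we call its \emph{cross}. Since $K$ is connected, we obtain a connected graph. By \eqref{eq:bal}, boundedly many segments belong to each $S$, and they have length at most $6\ell(S)$. Let $\gamma$ traverse every segment twice, with a constant speed between $1/2$ and $1$, in an integer time $T\lesssim1$.

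We check that $|\gamma^{-1}(B(y,r))|\lesssim r$. The segments that meet $B(y,r)$ and belong to cubes with $\ell(S)\le r$ have total length $\lesssim r$, by \eqref{eq:carl}. A larger cube with a segment meeting $B(y,r)$ has $\dist(y,S)\le7\ell(S)$. By \eqref{eq:bal} all such cubes have comparable sides, so there are boundedly many of them. Each contributes $\lesssim r$.

Apply Lemma~\ref{lem:flat}. The sets of times spent on the crosses are disjoint up to null sets and have measure $\gtrsim r_i$, while $m_i\lesssim r_i$ by (c). So we can choose a time $t_i$ on each cross with $\sum m_iN(t_i)\lesssim\delta^{-2}$. Put $N_i=N(t_i)+3$, and translate the lines at $\gamma(t_i)$ to the origin.

If $p,p',\rho$ are as in (d), then $\rho\ge8(r_i+r_l)$ by (a). So both crosses lie in $B(\gamma(t_i),2\rho)$. If $2\rho\le1$ is not an exceptional radius for $t_i$, then both crosses lie within $2\delta\rho$ of one of the lines through $\gamma(t_i)$. This forces $r_i,r_l\lesssim\delta\rho$. Hence $p$ and $p'$ lie within $C\delta\rho$ of that line, which proves (d).
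\end{proof}

\subsection{A measure on the path}

\begin{proposition}\label{prop:measure}
Let $K\subset\R^4$ be a continuum containing the origin and a unit vector, and let $0<r_0<1/8$. There is a finitely supported probability measure $\nu$ on $K$ such that the function
\[
\Theta(p,x)=\sup_{r\ge r_0}\frac1r\,\nu(\{p':\,x\in N(p-p',r)\})
\]
satisfies $(\nu\times dx)(\{\Theta>\lambda\})\lesssim\lambda^{-1/3}$ for all $\lambda\ge1$. The constant does not depend on $K$ or $r_0$.
\end{proposition}

\begin{proof}
We construct a finite tree of balls centered on $K$, with masses $m(B)$. The root is $B(0,1/8)$, with mass $1$. Let $B$ be a ball of the tree with radius $R>r_0$. It contains a subcontinuum of $K$ joining its center to its boundary. Apply Lemma~\ref{lem:generation} to this subcontinuum. The balls $B_i$ are the children of $B$, with masses $m(B)m_i$.

Balls of radius at most $r_0$ are terminal. Let $\nu$ give the mass of each terminal ball to its center. Let $\nu_B$ be the part of $\nu$ that descends from $B$. It is supported in $2B$.

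For a non-terminal ball $B$ of radius $R$, put $\theta(B)=m(B)/R$. By (b), $\theta$ is at least halved in passing to a non-terminal child. So $\theta(B)\lesssim2^{-j}$ in generation $j$. We claim that
\begin{equation}\label{eq:growth}
\nu_B(B(y,r))\le C_1\theta(B)\,r\qquad(r\ge r_0).
\end{equation}
Suppose that $B(y,r)$ meets at least two of the balls $2B_i$, or only one, which is terminal. Then the corresponding $B_i$ lie in $B(y,4r)$, and (c) applies. If it meets only one, which is not terminal, we use induction on the height of the tree.

Fix a non-terminal $B$, and write $\theta=C_1\theta(B)$. For an atom $p$ descending from the child $B_i$, put
\[
D_B(p,x,r)=(\nu_B-\nu_{B_i})(\{p':\,x\in N(p-p',r)\}).
\]
We will prove that for every $\Lambda>1$,
\begin{equation}\label{eq:onegen}
(\nu_B\times dx)\Bigl(\Bigl\{\sup_{r\ge r_0}D_B/r>C\Lambda\theta\Bigr\}\Bigr)\lesssim\Lambda^{-1/3}m(B).
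\end{equation}
This suffices. Indeed, $r\Theta(p,x)$ is controlled by $\nu(\{p\})\lesssim r_0$ and by the sum of the $D_B$ over the non-terminal ancestors $B$ of $p$. Apply \eqref{eq:onegen} in generation $j$ with $\Lambda=2\lambda2^{j/2}$, and sum over $B$. We get $\Theta\lesssim\lambda$ outside a set of measure $\lesssim\lambda^{-1/3}$.

To prove \eqref{eq:onegen}, fix $p$ and put $\delta=\Lambda^{-2/3}$. For $\rho=4R,2R,R,\dots$, let $D_\rho(x,r)$ be the contribution to $D_B$ of the $p'$ with $\rho/2<|p-p'|\le\rho$. Note that $\rho\le1/2$. Let $X_\rho$ be the set of $x$ for which
\begin{equation}\label{eq:bad}
D_\rho(x,r)>\Lambda\theta r\bigl((r/\rho)^{1/2}+\rho^{1/2}\bigr)\quad\text{for some }r\in[r_0,c_0\rho].
\end{equation}
By \eqref{eq:growth}, the radii $\rho<r/c_0$ contribute $\lesssim\theta r$ in total. So if $x$ lies in no $X_\rho$, then $D_B(p,x,r)\lesssim\Lambda\theta r$ for all $r\ge r_0$. Also $D_\rho\le\theta\rho$ by \eqref{eq:growth}, so \eqref{eq:bad} forces $r<\delta\rho$. We now estimate $X_\rho$ in two ways.

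First, for each $p'$ counted in the annulus, put the mass $\nu(\{p'\})$ at every point of $Z(p-p')$. This gives a measure $\nu^*$ on $\R$ of total mass $\lesssim\theta\rho$. By Lemma~\ref{lem:chord}(ii),
\[
D_\rho(x,r)\le\nu^*([x-h,x+h]),\qquad h=C\bigl((r/\rho)^{5/2}+r\rho^{-2/5}\bigr).
\]
For $r<\delta\rho$ we have
\[
\frac{h}{r((r/\rho)^{1/2}+\rho^{1/2})}\lesssim\frac{\delta+\rho^{1/10}}{\rho}.
\]
So the Hardy--Littlewood maximal function of $\nu^*$ is $\gtrsim\Lambda\theta\rho/(\delta+\rho^{1/10})$ on $X_\rho$. The weak type inequality gives
\begin{equation}\label{eq:X}
|X_\rho|\lesssim\Lambda^{-1}(\delta+\rho^{1/10})=\delta^{5/2}+\Lambda^{-1}\rho^{1/10}.
\end{equation}

Second, suppose that $\rho^{2/5}\le\delta$ and that $\rho$ is not one of the exceptional radii in (d). If $x\in X_\rho$, then by Lemma~\ref{lem:chord}(i) and (d), $e'(x)$ makes an angle $\lesssim\delta$ with one of the $N_i$ lines. By \eqref{eq:snow}, the points $x$ for which this holds for a given line form a set of diameter $\lesssim\delta^{5/2}$. The lines do not depend on $\rho$. So all these sets $X_\rho$ together have measure $\lesssim N_i\delta^{5/2}$.

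There are at most $N_i+C\log(2/\delta)$ other radii, and for them we use \eqref{eq:X}. Altogether,
\[
\Bigl|\bigcup_\rho X_\rho\Bigr|\lesssim\delta^{5/2}\bigl(N_i+\log(2/\delta)\bigr)+\Lambda^{-1}.
\]
Since $\sum m_iN_i\lesssim\delta^{-2}$, the average over $p$ is $\lesssim\delta^{1/2}=\Lambda^{-1/3}$. This is \eqref{eq:onegen}.
\end{proof}

\subsection{Measure estimate}

\begin{proof}[Proof of Theorem~\ref{thm:neg}]
Let $E$ be the image of $[0,1]\times[0,1]^{k-1}$ under
\[
\Psi(x,y)=(e(x),\,y,\,x^2,x^3,\dots,x^{n-k-2})\in\R^4\times\R^{k-1}\times\R^{n-k-3}.
\]
The last block is absent if $n-k=3$. The measure $\cH^k|_E$ is comparable to the image of $dx\,dy$.

We first check that $E$ is non-flat. A non-zero vector orthogonal to the tangent space at $\Psi(x,y)$ has zero $y$-component. It gives an equation $b\cdot g(x)=P(x)$, where $b\in\R^3$ and the polynomial $P$ depend only on the vector and are not both zero. If $b=0$, the equation has finitely many solutions. Suppose that $b\ne0$ and that it holds on a set $X$ of positive measure. We may assume that $X$ has small diameter. Since $P$ is Lipschitz, the projection of $g$ to $b^\perp$ still satisfies \eqref{eq:snow} on $X$. This produces a planar set of Hausdorff dimension $5/2$, which is impossible.

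Now let $\gamma$ and $A$ be as in the theorem, and cover $A$ by countably many open balls of radii $r_i$. We must show that $\sum r_i^{k+1}\gtrsim1$.

For every point $p$ of the path, the set of $(x,y)$ for which $p+\Psi(x,y)$ is covered has measure at least some constant $\eta>0$. For any subfamily of the balls, this measure is lower semicontinuous in $p$. By compactness we may assume that the family is finite, after replacing $\eta$ by $\eta/2$. Choose $r_0<1/8$ smaller than all the radii.

Let $K$ be the projection of the path to the first four coordinates, and let $\nu$ be given by Proposition~\ref{prop:measure}. For each atom $p$ of $\nu$, choose a point $\tilde p$ of the path above it. We map the triple $(p,x,y)$ to $\tilde p+\Psi(x,y)$, and give triples the measure $\nu\times dx\,dy$. Fix a constant $\lambda$ so large that the triples with $\Theta(p,x)>\lambda$ have measure at most $\eta/4$. Call the other triples good. The good triples that are mapped into the balls have measure at least $\eta/4$.

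Suppose that a good triple $(p,x,y)$ is mapped into a ball of radius $r_i$. If $(p',x',y')$ is mapped into the same ball, then $x\in N(p-p',2r_i)$. Such $p'$ have $\nu$-measure at most $2\lambda r_i$. For each of them, the possible $(x',y')$ form a set of diameter at most $2r_i$. So the triples mapped into this ball have measure $\lesssim\lambda r_i^{k+1}$. Summing over the balls gives $\eta/4\lesssim\lambda\sum r_i^{k+1}$, as required.
\end{proof}

\end{document}
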